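\documentclass[12pt,onecolumn,oneside]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Dc}{D_{\text{c}}}

\begin{document}

\title{An Elementary Proof of Consistency for the\\ Plug-in Rate-Distortion Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate-distortion function of an unknown source can be estimated by that of the empirical distribution of a sample. Harrison and Kontoyiannis showed that this estimator is strongly consistent, under mild conditions, for stationary ergodic sources with abstract alphabets and unbounded distortion. Their argument draws on two results from a companion paper: a generalized asymptotic equipartition property, obtained by large deviations, and a dual formula for the rate, obtained by a case analysis of a Legendre transform. We give a short proof of the full theorem that uses only the pointwise ergodic theorem and basic integration theory. For the upper bound, a single test channel is applied to every empirical distribution, so no large deviations are needed. For the lower bound, the dual formula is derived from two elementary inequalities, without derivatives and in the same way at every distortion level.
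\end{abstract}

\section{Introduction}

Consider observations $X_1,\dotsc,X_n$ from a stationary ergodic source whose marginal distribution $P$ is unknown, and let $P_n$ be their empirical distribution. The obvious way to estimate the first-order rate-distortion function $R_1(P,D)$ is to compute $R_1(P_n,D)$, the {\bf plug-in estimator}. Its convergence is not automatic, because $R_1(\cdot,D)$ can be discontinuous even in total variation. Harrison and Kontoyiannis \cite{HK} proved that it nevertheless converges in great generality. The easiest instance to state is the following.

\vskip 1ex
\begin{cor}\label{c:finite}
For a finite reproduction alphabet, $R_1(P_n,D)\to R_1(P,D)$ with probability 1 whenever $D=0$ or $R_1(P,\cdot)$ is left-continuous at $D$.
\end{cor}
\vskip 1ex

Their general theorem allows abstract alphabets and a restricted family of codebook distributions. It consists of an upper and a lower bound \cite[Thms.~4 and~5]{HK}, which appear below as Theorems~\ref{t:ub} and~\ref{t:lb}. Later work has produced rates of convergence for memoryless sources under much stronger assumptions, namely finite alphabets \cite{PCS}, or sub-Gaussian data and the Lagrangian form of the squared-error problem \cite{YENM}. We know of no other proof of the general theorem.

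Much of the original proof is contained in a companion paper by Harrison \cite{Har}, which extends results of \cite{DK}. The upper bound is deduced from the generalized asymptotic equipartition property (AEP), whose proof adapts the G\"artner--Ellis theorem. Both bounds also use a dual formula for the rate. That formula takes five lemmas in \cite{Har}: an averaged log-moment generating function is differentiated, the limits of its derivative are identified, its Legendre transform is analyzed, and an optimal joint distribution is constructed separately in three ranges of $D$.

The purpose of this paper is to prove the same theorem without that apparatus. There are two simplifications. First, the rate and distortion of a fixed {\bf test channel} are linear in the source distribution, provided the rate is measured against a fixed codebook distribution. The upper bound therefore follows from the convergence of two ergodic averages, with no use of the AEP or of duality. Second, the dual formula can be proved without locating an optimal Lagrange multiplier. The exponentially tilted channels of nearly optimal multipliers converge, whether or not the multipliers themselves do, and Fatou's lemma shows that their limit is optimal.

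These arguments have antecedents. Sample averages for a test channel serve as numerical upper bounds in \cite{YM}. Convergence of the distributions along a maximizing sequence is the idea behind the generalized maximum likelihood estimates of Csisz\'ar and Mat\'u\v{s} \cite{CM03,CM08}. To identify the limit we move a near-maximizer slightly toward an arbitrary point, a device from proofs of the minimax theorem; see \cite[Ch.~VI]{ET}. The remaining step of the lower bound is a localization in the parameter. Here the idea is the same as in \cite{HK} and goes back to Wald \cite{Wald}; see also \cite{Hess,KW,CHS}. We shorten that step by fixing a countable base at the outset.

Section~\ref{s:results} states the results, and Section~\ref{s:examples} gives two examples that explain the form of the proof. Section~\ref{s:further} records two by-products. All proofs are in Section~\ref{s:proofs}, which can be read directly after Section~\ref{s:results}.

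\section{Main Results}\label{s:results}

The source alphabet $A$ and the reproduction alphabet $\hat A$ are measurable spaces,\footnote{They are assumed to be Borel spaces in \cite{HK}. We work with densities and do not need this.} and the distortion $\rho:A\times\hat A\to[0,\infty)$ is jointly measurable. We write $\mu(\varphi)$ for $\int\varphi\,d\mu$ and $H(\cdot\|\cdot)$ for relative entropy in nats. By convention, $\inf\emptyset=\infty$ and $0\cdot\infty=0$.

The source $(X_n)$ is stationary and ergodic with $X_1\sim P$, and $P_n:=\frac1n\sum_{k=1}^n\delta_{X_k}$. The pointwise ergodic theorem says that, for each measurable $\varphi:A\to[0,\infty]$,
\begin{equation}\label{e:erg}
P_n(\varphi)\to P(\varphi)\quad\text{with probability 1 (w.p.1).}
\end{equation}
The case $P(\varphi)=\infty$ follows from the integrable case by truncation.

\subsection{The Estimation Problem}

For a distribution $\mu$ on $A$ and $D\in[0,\infty)$, let $W(\mu,D)$ consist of the distributions $W$ on $A\times\hat A$ that have first marginal $\mu$ and satisfy $W(\rho)\leq D$. The rate associated with a codebook distribution $Q$ on $\hat A$ is
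\[
R_1(\mu,Q,D):=\inf_{W\in W(\mu,D)}H(W\|\mu\times Q),
\]
and the best rate within a family $\{Q_\theta:\theta\in\Theta\}$ is
\[
R_1^\Theta(\mu,D):=\inf_{\theta\in\Theta}R_1(\mu,Q_\theta,D).
\]
The {\bf parametric problem} is to estimate $R_1^\Theta(P,D)$ by $R_1^\Theta(P_n,D)$. Minimizing $H(W\|\mu\times Q)$ over all $Q$ gives the mutual information of $W$. So when the family contains every distribution on $\hat A$, the quantity $R_1^\Theta(\mu,D)$ is the rate-distortion function $R_1(\mu,D)$, and we obtain the {\bf nonparametric problem}. As in \cite{HK}, put
\[
\Dc^\Theta(P):=\Bigl\{D\geq0: R_1^\Theta(P,D)=\lim_{\lambda\uparrow1}R_1^\Theta(P,\lambda D)\Bigr\},
\]
a set that always contains $0$.

\subsection{Consistency}

The upper bound holds for an arbitrary family.

\vskip 1ex
\begin{thm}\label{t:ub}
For each $D\in\Dc^\Theta(P)$, with probability 1,
\[
\limsup_{n\to\infty}R_1^\Theta(P_n,D)\leq R_1^\Theta(P,D).
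\]
\end{thm}
\vskip 1ex

For the lower bound, $\Theta$ is a metric space and the two hypotheses are those of \cite{HK}.
\begin{itemize}
\item[A1.] For all $x\in A$ and $s\geq0$, the integral $\int e^{-s\rho(x,y)}\,Q_\theta(dy)$ depends continuously on $\theta$.
\item[A2.] For every $D\geq0$, parameters $\theta_n$ can be chosen, depending on the realization of the source, so that w.p.1 the sequence $(\theta_n)$ is relatively compact and
\[
\liminf_{n\to\infty}R_1(P_n,Q_{\theta_n},D)\leq\liminf_{n\to\infty}R_1^\Theta(P_n,D).
\]
\end{itemize}

\vskip 1ex
\begin{thm}\label{t:lb}
Let $\Theta$ be a separable metric space, and assume A1 and A2. For each $D\geq0$, with probability 1,
\[
\liminf_{n\to\infty}R_1^\Theta(P_n,D)\geq R_1^\Theta(P,D).
\]
\end{thm}
\vskip 1ex

Together the two theorems give strong consistency on $\Dc^\Theta(P)$. To get Corollary~\ref{c:finite}, let $\Theta$ be the probability simplex on $\hat A$. Then A1 is clear, and A2 holds because $\Theta$ is compact. Other ways of checking A1 and A2 are given in \cite[Sec.~II]{HK}.

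The proof of Theorem~\ref{t:lb} uses the dual formula mentioned in the Introduction. For a given $Q$, define
\[
\ell_s(x):=-\log\int e^{-s\rho(x,y)}\,Q(dy),\qquad s\geq0.
\]
This function is finite, nonnegative, measurable in $x$ and nondecreasing in $s$.

\vskip 1ex
\begin{prop}\label{p:dual}
For all $\mu$, $Q$ and $D\geq0$,
\[
R_1(\mu,Q,D)=\sup_{s\geq0}\,[\mu(\ell_s)-sD].
\]
\end{prop}
\vskip 1ex

In this generality the statement is due to Harrison \cite[Prop.~1]{Har}. We prove it from first principles in Section~\ref{s:dual}.

\section{Examples}\label{s:examples}

\subsection{Lossless Compression: No Optimal Multiplier}

Let $A=\hat A$ be countable, let $\rho$ be Hamming distortion, and take $D=0$. Suppose that $Q$ is not a point mass and that $\mu(-\log Q)<\infty$. Then
\[
\ell_s(x)=-\log\bigl[Q(x)+(1-Q(x))e^{-s}\bigr]
\]
is strictly increasing in $s$, so the supremum in Proposition~\ref{p:dual} is finite but not attained. Even so, as $s\to\infty$ the tilted densities $e^{\ell_s(x)-s\rho(x,y)}$ converge $(\mu\times Q)$-a.e.\ to $\mathbf{1}\{x=y\}/Q(x)$, which describes the optimal, noiseless channel. This is why the proof takes a limit of channels and not of multipliers.

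\subsection{Point Masses: Wald's Inequality}

Let $\Theta=\hat A$ be a compact metric space, let $Q_\theta=\delta_\theta$, and let $\rho(x,\cdot)$ be continuous. Then $R_1(\mu,Q_\theta,D)$ is $0$ if $\mu(\rho(\cdot,\theta))\leq D$ and is $\infty$ otherwise. Theorem~\ref{t:lb}, applied at all rational $D$, gives
\[
\liminf_{n\to\infty}\,\inf_\theta P_n(\rho(\cdot,\theta))\geq\inf_\theta P(\rho(\cdot,\theta))\quad\text{w.p.1.}
\]
Inequalities of this form underlie Wald's proof of the consistency of maximum likelihood \cite{Wald}. The theorem thus contains a result of Wald's type, which accounts for the localization in Section~\ref{s:lb}.

\section{Further Results}\label{s:further}

\subsection{The Optimal Reproduction Distribution}

The proof also yields the existence and limit-point assertions of \cite[Thm.~8]{HK}.

\vskip 1ex
\begin{cor}\label{c:min}
Assume the hypotheses of Theorem~\ref{t:lb}, and let $D\in\Dc^\Theta(P)$. Then $\theta\mapsto R_1(P,Q_\theta,D)$ has a minimizer. With probability 1, every limit point of every sequence $(\theta_n)$ satisfying
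\begin{equation}\label{e:approx}
\limsup_{n\to\infty}R_1(P_n,Q_{\theta_n},D)\leq\limsup_{n\to\infty}R_1^\Theta(P_n,D)
\end{equation}
is such a minimizer.
\end{cor}

\subsection{Sources That Are Not Stationary}

The proofs use two properties of the source: the convergence \eqref{e:erg}, and the fact that w.p.1 no $X_k$ falls in a given $P$-null set. The second follows from the first, by taking $\varphi=\infty$ on that set and $\varphi=0$ elsewhere. Hence all the results hold for any source that satisfies \eqref{e:erg}; compare \cite[Thm.~10]{HK}.

At $D=0$ it matters that $\varphi$ may be infinite. Take $A=\{0,1\}$, $\hat A=\{0\}$, $\rho(x,0)=x$, and the deterministic source $1,0,0,\dotsc$. Then \eqref{e:erg} holds with $P=\delta_0$ for every finite $\varphi$. Yet $R_1(P,0)=0$, while $R_1(P_n,0)=\infty$ for all $n$. In particular, the clause of \cite[Thm.~10]{HK} that requires only bounded test functions must exclude $D=0$ from the upper bound.

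\section{Proofs}\label{s:proofs}

Given $Q$, call a measurable function $f:A\times\hat A\to[0,\infty)$ a {\bf channel} if $\int f(x,y)\,Q(dy)=1$ for every $x$. Its rate and distortion at the letter $x$ are
\[
h_f(x):=\int f(x,y)\log f(x,y)\,Q(dy),\qquad
d_f(x):=\int \rho(x,y)f(x,y)\,Q(dy).
\]
Both take values in $[0,\infty]$. They are measurable by Tonelli's theorem, since $u\log u\geq-1/e$.

The distribution with density $f$ with respect to $\mu\times Q$ has first marginal $\mu$, expected distortion $\mu(d_f)$ and relative entropy $\mu(h_f)$. Conversely, suppose $W$ has first marginal $\mu$ and $H(W\|\mu\times Q)<\infty$. Then $W$ has a density $f$ with $\int f(x,y)\,Q(dy)=1$ for $\mu$-a.e.\ $x$, and setting $f(x,\cdot):=1$ for the remaining $x$ makes $f$ a channel. Therefore
\begin{equation}\label{e:primal}
R_1(\mu,Q,D)=\inf\{\mu(h_f): f\text{ is a channel and }\mu(d_f)\leq D\}.
\end{equation}
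Note that the set of channels does not depend on $\mu$.

\subsection{Proof of Theorem~\ref{t:ub}}

We may assume that $R_1^\Theta(P,D)<\infty$. Let $r>R_1^\Theta(P,D)$ be rational. Since $D\in\Dc^\Theta(P)$, there is a $\lambda\in(0,1)$ with $R_1^\Theta(P,\lambda D)<r$. By \eqref{e:primal}, there are a parameter $\theta$ and a channel $f$ for $Q_\theta$ such that
\[
P(h_f)<r,\qquad P(d_f)\leq\lambda D.
\]
By \eqref{e:erg}, w.p.1 we have $P_n(h_f)<r$ for all large $n$. Likewise, w.p.1 we have $P_n(d_f)\leq D$ for all large $n$. For $D>0$ this follows from \eqref{e:erg}, because $\lambda D<D$. For $D=0$ it holds because w.p.1 every $d_f(X_k)$ is zero.

Using the same channel in \eqref{e:primal} with $\mu=P_n$, we conclude that w.p.1, $R_1^\Theta(P_n,D)<r$ for all large $n$. Now let $r$ decrease to $R_1^\Theta(P,D)$. \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{p:dual}}\label{s:dual}

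Put $g(s):=\mu(\ell_s)-sD$ and $r:=\sup_{s\geq0}g(s)$. Consider the tilted channels
\[
f_s(x,y):=e^{\ell_s(x)-s\rho(x,y)},\qquad s\geq0,
\]
and abbreviate $h_{f_s}$ and $d_{f_s}$ to $h_s$ and $d_s$. For any channel $f$, the quantity $h_f+sd_f-\ell_s=\int f\log(f/f_s)\,dQ$ is a relative entropy at each $x$. This gives the familiar Gibbs inequality (cf.\ \cite{Csi}),
\begin{equation}\label{e:gibbs}
h_f+sd_f\geq\ell_s,\qquad\text{with equality for }f=f_s.
\end{equation}
Integrating against $\mu$ and using \eqref{e:primal} shows that $R_1(\mu,Q,D)\geq r$.

For the reverse inequality we may assume that $r<\infty$, so that every $\ell_s$ is $\mu$-integrable. We construct a channel $f$ with $\mu(h_f)\leq r$ and $\mu(d_f)\leq D$.

\vskip 1ex
\noindent{\em Step 1: Nearly optimal tilted channels converge.}
Let $s,t\geq0$ and $m=(s+t)/2$. Since $\sqrt{f_sf_t}=f_m\,e^{(\ell_s+\ell_t)/2-\ell_m}$ and $e^z\geq1+z$,
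\[
\int\bigl(\sqrt{f_s}-\sqrt{f_t}\,\bigr)^2dQ=2-2e^{(\ell_s+\ell_t)/2-\ell_m}\leq2\ell_m-\ell_s-\ell_t.
\]
Integrating against $\mu$ and using $g(m)\leq r$, we get
\begin{equation}\label{e:cauchy}
\bigl\|\sqrt{f_s}-\sqrt{f_t}\,\bigr\|_{L^2(\mu\times Q)}^2\leq2r-g(s)-g(t).
\end{equation}
Thus $\sqrt{f_t}$ converges in $L^2(\mu\times Q)$ along every sequence of values of $t$ for which $g(t)\to r$, and all such sequences give the same limit, say $\sqrt f$. By the Cauchy--Schwarz inequality, $f_t\to f$ in $L^1(\mu\times Q)$ along these sequences. Hence $\int f(x,y)\,Q(dy)=1$ for $\mu$-a.e.\ $x$, and after a change on a null set, $f$ is a channel.

\vskip 1ex
\noindent{\em Step 2: The limit is optimal.}
Fix $a\geq0$. For each $\epsilon\in(0,1)$, choose $s$ with $g(s)\geq r-\epsilon^2$ and put $t:=(1-\epsilon)s+\epsilon a$. The equality and the inequality in \eqref{e:gibbs} give
\[
\ell_t=(1-\epsilon)(h_t+sd_t)+\epsilon(h_t+ad_t)\geq(1-\epsilon)\ell_s+\epsilon(h_t+ad_t).
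\]
Integrate against $\mu$ and subtract $tD$ to obtain
\begin{equation}\label{e:perturb}
r\geq g(t)\geq(1-\epsilon)(r-\epsilon^2)+\epsilon\bigl[\mu(h_t+ad_t)-aD\bigr].
\end{equation}
The bracket is at least $-aD$, so $g(t)\to r$ as $\epsilon\to0$. By Step~1, $f_t\to f$ almost everywhere along some sequence $\epsilon\to0$. Comparing the two ends of \eqref{e:perturb} shows that the bracket is also at most $r+\epsilon$, that is,
\[
\int(f_t\log f_t+a\rho f_t)\,d(\mu\times Q)\leq r+\epsilon+aD.
\]
The integrand is at least $-1/e$, so Fatou's lemma yields
\[
\mu(h_f)+a\,\mu(d_f)\leq r+aD.
\]
This holds for every $a\geq0$, with the same $f$. Taking $a=0$ gives $\mu(h_f)\leq r$. Dividing by $a$ and letting $a\to\infty$ gives $\mu(d_f)\leq D$. By \eqref{e:primal}, $R_1(\mu,Q,D)\leq r$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{t:lb}}\label{s:lb}

Write $\ell_{s,\theta}$ for the function $\ell_s$ that corresponds to $Q_\theta$. By A1 it is continuous in $\theta$. Let $\mathcal U$ be a countable base of nonempty open subsets of $\Theta$, and for $U\in\mathcal U$ put
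\[
\ell_{s,U}:=\inf_{\theta\in U}\ell_{s,\theta}\geq0.
\]
This function is measurable, because the infimum can be taken over a countable dense subset of $U$. By \eqref{e:erg}, w.p.1 we have $P_n(\ell_{s,U})\to P(\ell_{s,U})$ for all $U\in\mathcal U$ and all rational $s\geq0$. Fix such a realization. We claim that whenever $n_k\uparrow\infty$ and $\theta_{n_k}\to\theta^*$,
\begin{equation}\label{e:lsc}
R_1(P,Q_{\theta^*},D)\leq L:=\liminf_{k\to\infty}R_1(P_{n_k},Q_{\theta_{n_k}},D).
\end{equation}

Let $s\geq0$ be rational, and let $U\in\mathcal U$ contain $\theta^*$. For large $k$ we have $\theta_{n_k}\in U$, so Proposition~\ref{p:dual} gives
\[
R_1(P_{n_k},Q_{\theta_{n_k}},D)\geq P_{n_k}(\ell_{s,U})-sD.
\]
Hence $P(\ell_{s,U})\leq L+sD$. As $U$ decreases through a neighborhood base at $\theta^*$, continuity gives $\ell_{s,U}\uparrow\ell_{s,\theta^*}$. By monotone convergence,
\[
P(\ell_{s,\theta^*})\leq L+sD.
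\]
The left side is nondecreasing in $s$, so approximation from above extends this inequality to all real $s\geq0$. Proposition~\ref{p:dual} now gives \eqref{e:lsc}.

Finally, take $(\theta_n)$ as in A2. With probability 1 it has a subsequence along which $R_1(P_n,Q_{\theta_n},D)$ tends to its lower limit and $\theta_n$ tends to some $\theta^*\in\Theta$. By \eqref{e:lsc} and A2,
\begin{equation}\label{e:end}
R_1^\Theta(P,D)\leq R_1(P,Q_{\theta^*},D)\leq\liminf_{n\to\infty}R_1^\Theta(P_n,D),
\end{equation}
as required. \hfill$\blacksquare$

\subsection{Proof of Corollary~\ref{c:min}}

By Theorem~\ref{t:ub}, w.p.1 the right sides of \eqref{e:approx} and \eqref{e:end} are at most $R_1^\Theta(P,D)$. So the parameter $\theta^*$ in \eqref{e:end} is a minimizer. By \eqref{e:lsc}, the same is true of any limit point of a sequence satisfying \eqref{e:approx}. \hfill$\blacksquare$

\end{document}
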